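# A converse to Scopes's theorem for Ariki–Koike algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuang and Tan proved that two blocks of Ariki–Koike algebras are Scopes equivalent exactly when they have the same moving vector, Scopes vector and pyramid numbers. We show that these data are Morita invariants over the completed ring of Hecke parameters. Apart from one explicit Weyl group orbit, they classify the non-core blocks of level at least three up to Morita equivalence over this ring. In level two the same holds up to conjugation. The result holds in every characteristic and for blocks of arbitrarily large weight.

## 1. Introduction

Fix integers $e,\ell\ge2$ and a multicharge $(r_1,\dots,r_\ell)\in\mathbb Z^\ell$. Put $A=\mathbb Z[q^{\pm1},Q_1^{\pm1},\dots,Q_\ell^{\pm1}]$. The Ariki–Koike algebra $\mathcal H_A(n)$ has generators $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B$ and
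$$\prod_k(T_0-Q_k)=0,\qquad (T_a-q)(T_a+1)=0\quad(a\ge1).$$
For an $A$-algebra $S$, write $\mathcal H_S(n)=S\otimes_A\mathcal H_A(n)$.

Let $\mathbb F$ be a field with a primitive $e$th root of unity $\xi$, and specialise $q\mapsto\xi$, $Q_k\mapsto\xi^{r_k}$. A *block* means a block of some $\mathcal H_{\mathbb F}(n)$, identified with its set of $\ell$-partitions. It is *non-core* if one of its members has a component that is not an $e$-core.

The affine symmetric group $W=\langle s_i:i\in\mathbb Z/e\rangle$ acts on blocks. *Scopes equivalence* is generated by the moves $B\to s_iB$ for which no member of $B$ has an addable $i$-node.

### Previous results

* Scopes equivalent blocks are Morita equivalent (Scopes [Sc], Chuang–Rouquier [CR]).
* Richards [R] classified Scopes classes in level one. Webster [W] described them in general by chambers of a hyperplane arrangement.
* Li, Qi and Tan [LQT] showed that moving vectors classify the $W$-orbits, and classified the Scopes classes of core blocks.
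* Chuang and Tan [CT, Theorem 3.21, Corollary 3.22] settled the non-core case. Two blocks are Scopes equivalent if and only if they have the same moving vector, Scopes vector and pyramid numbers.
* Lin and Qin [LQ] gave a product formula for the number of Scopes classes in each non-core orbit.

These results concern the relation generated by Scopes moves, so they bound the number of Morita classes only from above. Sambale [Sa] studied lower bounds for symmetric groups. We know of no earlier converse for higher-level blocks of arbitrary weight.

### New results

Let $R$ be the completion of the localisation of $A$ at the kernel of $A\to\mathbb F$. We may take $\mathbb F$ to be the residue field of $R$. Each block $B$ lifts uniquely to a block $B_R$ of $\mathcal H_R(n)$. Thus $R$ plays the role that $\mathbb Z_p$ plays for symmetric groups. All equivalences between lifted blocks are understood to be $R$-linear.

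If $\ell=2$, the assignment $T_0\mapsto Q_1Q_2T_0^{-1}$, $T_a\mapsto-qT_a^{-1}$ defines an automorphism $\dagger$ of $\mathcal H_A(n)$. It acts on bipartitions by $(\lambda,\mu)^\dagger=(\mu^{\mathrm t},\lambda^{\mathrm t})$ and on residues by $i\mapsto r_1+r_2-i$.

Call $B$ *exceptional* if all $r_k$ are congruent modulo $e$ to one residue $r$, and $B$ lies in the $W$-orbit of the block of residue content $\delta+\alpha_r$. (That block has two nodes of residue $r$ and one of every other residue.) There is at most one exceptional orbit.

**Theorem A.** *Let $B$ be a non-core block that is not exceptional, and let $C$ be any block.*

1. *If $\ell\ge3$, then $B_R$ and $C_R$ are Morita equivalent if and only if $B$ and $C$ are Scopes equivalent. By [CT], this holds if and only if they have the same moving vector, Scopes vector and pyramid numbers.*
2. *If $\ell=2$, then $B_R$ and $C_R$ are Morita equivalent if and only if $B$ is Scopes equivalent to $C$ or to $C^\dagger$.*

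*The Morita class of an exceptional lifted block consists of at most two Scopes classes if $\ell\ge3$, and of at most two $\dagger$-orbits of Scopes classes if $\ell=2$.*

**Theorem B.** *Let $B$ be any non-core block and $C$ any block. If the centres of $B_R$ and $C_R$ are isomorphic $R$-algebras, then $C\in WB$. In particular, the moving vector is a derived invariant of $B_R$.*

**Corollary C.** *For $\ell\ge3$, the product formula of [LQ] gives the exact number of Morita classes over $R$ in every non-core, non-exceptional orbit.*

Theorem A thus replaces the hypothesis "Scopes equivalent" in the Chuang–Tan theorem by an arbitrary Morita equivalence over $R$. The equivalence need not preserve Specht modules, and the blocks are not assumed to lie in one orbit. We do not treat level one or core blocks, and we do not decide whether Scopes classes merge in the exceptional orbit.

**Remark.** Both theorems become false if $R$ is replaced by $\mathbb F$. Take $e=\ell=3$ and all $r_k=0$. The automorphism $T_0\mapsto T_0^{-1}$, $T_a\mapsto-\xi T_a^{-1}$ of $\mathcal H_{\mathbb F}(6)$ exchanges the blocks of $((5),(1),\varnothing)$ and $((1^5),(1),\varnothing)$. These correspond to distinct dominant weights, so they lie in different $W$-orbits.

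**Method.** The linear terms of the central characters form a configuration of points. We show that, up to $\dagger$, an isomorphism of centres moves this configuration by an element $w\in W$. Weight-one blocks at height-one primes then show that, for a Morita equivalence, $w$ crosses no Scopes wall. The use of linear terms in the centre of a deformation is inspired by [BLPPW], and the walls are essentially those of [W].

## 2. Abacus combinatorics

### 2.1. Notation

Encode an $\ell$-partition as $X=(X_1,\dots,X_\ell)$, where $X_k=\{\lambda^{(k)}_a+r_k-a:a\ge1\}$ is a $\beta$-set of charge $r_k$. Its elements are *beads*, and the residue classes modulo $e$ are *runners*. A node $\square$ in row $a$ and column $b$ of component $k$ has content $\operatorname{ct}(\square)=r_k+b-a$. Moving a bead from $p$ to a vacant $p'>p$ adds nodes of contents $p+1,\dots,p'$.

Let $V$ be the $\mathbb Q$-vector space with basis $\alpha_i$, $i\in\mathbb Z/e$, and put $\delta=\sum_i\alpha_i$. Define $\epsilon_p$ for $p\in\mathbb Z$ by $\epsilon_0=0$ and $\epsilon_p-\epsilon_{p-1}=\alpha_p$. Then $\epsilon_{p+e}=\epsilon_p+\delta$. Pull back the standard inner product on $\mathbb Q^{\mathbb Z/e}$ along $\alpha_i\mapsto\mathbf e_i-\mathbf e_{i-1}$. This gives a positive semidefinite form $(\,,)$ on $V$ with radical $\mathbb Q\delta$.

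Define
$$v(X_k)=\sum_{\square\in\lambda^{(k)}}\alpha_{\operatorname{ct}(\square)},\qquad \mathbf v(X)=(v(X_1),\dots,v(X_\ell)),\qquad u(X)=\sum_{\square}\operatorname{ct}(\square)\,\alpha_{\operatorname{ct}(\square)},$$
where the last sum is over all nodes. The blocks are the fibres of the residue content $v(X)=\sum_kv(X_k)$ [LM]. We write $v(B)$ for its value on $B$.

A *real root* is a vector $\beta=\epsilon_{p'}-\epsilon_p$ with $p\not\equiv p'\pmod e$. Its sign is the sign of $p'-p$. A *$\beta$-move* takes a bead from some $p+je$ to a vacant $p'+je$. It adds $\beta$ to $v$.

The group $W$ consists of the bijections $w$ of $\mathbb Z$ with $w(p+e)=w(p)+e$ and $\sum_{p=1}^e(w(p)-p)=0$. It acts on $\beta$-sets, preserving charge, and this induces its action on blocks. It acts faithfully on $V$ by $w(\epsilon_{p'}-\epsilon_p)=\epsilon_{wp'}-\epsilon_{wp}$.

Let $Y$ be a $\beta$-set of charge $r$. Let $f_a=f_a(Y)$ be the least vacant position on runner $a$ of its $e$-core, so that $\sum_af_a=r+(r+1)+\dots+(r+e-1)$. Define $h_Y\in V^*$ by
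$$h_Y(\delta)=1,\qquad h_Y(\epsilon_{f_a}-\epsilon_{f_b})=0\quad\text{for all }a,b.$$
This functional determines the core up to translation by a multiple of $e$. For every real root $\beta$,
$$h_Y(\beta)=\#\{\beta\text{-moves in }Y\}-\#\{(-\beta)\text{-moves in }Y\}.\tag{1}$$
Indeed, the right side is unchanged when a bead slides along its runner, and a core has exactly $\max(h_Y(\beta),0)$ available $\beta$-moves.

Let $\Lambda_r\in V^*$ extract the coefficient of $\alpha_r$, and let $\operatorname{wt}$ denote $e$-weight. Then
$$h_Y=\Lambda_r-(v(Y),\,\cdot\,),\qquad \operatorname{wt}(Y)=\Lambda_r(v(Y))-\tfrac12(v(Y),v(Y)).\tag{2}$$
The first identity follows from (1) by adding nodes one at a time. The second is the standard weight formula [F, §2]. In particular, $H_B=\sum_kh_{X_k}$ does not depend on the choice of $X\in B$.

### 2.2. The members of maximal $e$-weight

Put $\omega(X)=\sum_k\operatorname{wt}(X_k)$. Let $B$ be non-core, and call $m=\max_{X\in B}\omega(X)\ge1$ its *depth*. Let $B^0$ be the block of residue content $v(B)-m\delta$. By maximality of $m$, every component of every $\kappa\in B^0$ is a core. Also $H_{B^0}=H_B$.

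Let $\Sigma=\{(n_1,\dots,n_\ell)\in\mathbb Z_{\ge0}^\ell:\sum n_k=m\}$, and identify $V^\ell$ with $V\otimes\mathbb Q^\ell$. Then
$$D_B:=\{\mathbf v(X):X\in B,\ \omega(X)=m\}=\bigsqcup_{\kappa\in B^0}\bigl(\mathbf v(\kappa)+\delta\otimes\Sigma\bigr).\tag{3}$$
A core of given charge is determined by $v$ modulo $\delta$. Hence the pieces in (3) are exactly the congruence classes of $D_B$ modulo $\delta\otimes\mathbb Q^\ell$.

Let $F(\kappa,k)\subseteq B$ be the fibre of $\mathbf v$ over $\mathbf v(\kappa)+m\delta\otimes\mathbf e_k$. Its members are obtained from $\kappa$ by giving component $k$ an $e$-quotient $(\nu_a)_{a\in\mathbb Z/e}$ of total size $m$. On this fibre,
$$u(X)=\text{const}+e\sum_a\bigl(|\nu_a|\,\epsilon_{f_a}+\operatorname{cs}(\nu_a)\,\delta\bigr),\qquad f_a=f_a(\kappa_k),\tag{4}$$
where $\operatorname{cs}(\nu)$ is the sum of (column $-$ row) over the nodes of $\nu$.

To see this, note that sliding a bead from $p-e$ to $p$ adds $\eta(p)=\sum_{j=p-e+1}^pj\alpha_j$ to $u$. Since $\eta(p)-\eta(p-1)=e\alpha_p$, we have $\eta(p)=\eta(0)+e\epsilon_p$. A node of $\nu_a$ with column $-$ row equal to $y$ corresponds to a slide with $p=f_a+ye$.

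**Lemma 1.** *If $\kappa\in B^0$ and $\beta$ is a real root, then $|h_{\kappa_i}(\beta)-h_{\kappa_j}(\beta)|\le2$ for all $i,j$.*

*Proof.* Suppose not. After exchanging $i,j$ if necessary and adding a multiple of $\delta$ to $\beta$, we have $h_{\kappa_i}(\beta)\ge2$ and $h_{\kappa_j}(\beta)=-1$. Make the $(-\beta)$-move in $\kappa_j$. In $\kappa_i$, make the $\beta$-move with the smallest starting position. The result lies in $B^0$, but its $i$th component is not a core. ∎

### 2.3. Walls and chains

A real root $\beta$ is a *wall* of a block $B$ if $H_B(\beta)>0$ and some member of $B$ admits a $(-\beta)$-move. By (1), the walls of $wB$ are the images under $w$ of the walls of $B$.

**Lemma 2** (cf. [W]). *If $w\in W$ preserves the sign of every wall of $B$, then $wB$ is Scopes equivalent to $B$.*

*Proof.* We induct on the length of $w$. If $w\ne1$, choose $i$ with $w\alpha_i$ negative. Then neither $\alpha_i$ nor $-\alpha_i$ is a wall.

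* If $H_B(\alpha_i)=0$, then $s_iB=B$.
* If $H_B(\alpha_i)<0$, no member of $B$ has an addable $i$-node.
* If $H_B(\alpha_i)>0$, no member of $B$ has a removable $i$-node, so no member of $s_iB$ has an addable one.

Thus $s_iB$ is Scopes equivalent to $B$. Since $s_i$ changes the signs of only $\pm\alpha_i$, the shorter element $ws_i$ preserves the signs of the walls of $s_iB$. ∎

Fix components $i\ne j$ and $s\in\mathbb Z$. We put $X$ and $Y$ in the same *$(i,j,s)$-class* if $X_k=Y_k$ for $k\ne i,j$ and
$$X_i\uplus(X_j+se)=Y_i\uplus(Y_j+se)$$
as multisets. The *support* of the class is the symmetric difference $\Delta=X_i\,\triangle\,(X_j+se)$. Put $\mu=|X_i\cap\Delta|$ and $\rho=r_j+se-r_i$. Then $|\Delta|=2\mu+\rho$, and the members of the class correspond to the $\mu$-element subsets of $\Delta$.

A *chain* is a class with $\mu=1$ and $\rho\ge0$. Its members $X^p$ are indexed by $p\in\Delta$, and
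$$v(X^p_i)=\text{const}+\epsilon_p.\tag{5}$$
A chain is *anchored* if its support contains two positions on the same runner.

**Proposition 3.** *Every wall of a non-core block $B$ has the form $\epsilon_{p'}-\epsilon_p$, with $p,p'$ in the support of an anchored chain contained in $B$.*

*Proof.* Let $\beta$ be a wall.

*Step 1: some $\kappa\in B^0$ has a component with $h_{\kappa_k}(\beta)\le m-1$.* Put $\gamma=\beta-m\delta$, so that we need $h_{\kappa_k}(\gamma)<0$. If $H_B(\gamma)<0$, any $\kappa$ will do.

Otherwise, apply a $(-\beta)$-move to a member of $B$, obtaining $Y$. By (2), $\sum_kh_{Y_k}(\gamma)=H_B(\gamma)+2>0$. So some $Y_k$ admits a $\gamma$-move, and this move produces a member $\kappa$ of $B^0$. The core $\kappa_k$ admits a $(-\gamma)$-move, so $h_{\kappa_k}(\gamma)<0$.

*Step 2: choice of two components.* Choose $i\ne j$ such that $x=h_{\kappa_i}(\beta)$ is the least and $x'=h_{\kappa_j}(\beta)$ is the greatest of the numbers $h_{\kappa_k}(\beta)$. Then $x\le m-1$. Also $x'\ge1$, because $H_B(\beta)>0$.

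Write $f_c=f_c(\kappa_i)$ and $\beta=\epsilon_{f_a}-\epsilon_{f_b}+x\delta$. Given $s$, define integers $d_c$ by
$$f_c(\kappa_j)+se=f_c+d_ce.$$
Then $d_b-d_a=x'-x\ge0$. Choose $s$ so that $\min_cd_c=0$. By Lemma 1, every $d_c$ lies in $\{0,1,2\}$.

*Step 3: construction of chains.* Suppose only that all the $d$'s are nonnegative, and let $c,y$ satisfy $d_c\le y\le m-1$. In $\kappa_i$, move the bead at $f_c+(y-m)e$ to $f_c+ye$. This gives $X\in B$ with $X_i\setminus(X_j+se)=\{f_c+ye\}$. Its $(i,j,s)$-class is an anchored chain in $B$, with support
$$\{f_{c'}+y'e:\ c'\in\mathbb Z/e,\ 0\le y'<d_{c'}\}\ \cup\ \{f_c+ye,\ f_c+(y-m)e\}.\tag{6}$$

Suppose now that
$$d_a\le m-1\quad\text{and}\quad d_b\ge1.\tag{7}$$
Take $c=a$. As $y$ varies, the supports (6) include each $f_a+y'e$ with $d_a-m\le y'\le m-1$. Every one of them contains all $f_b+y''e$ with $0\le y''<d_b$. The differences $y'-y''$ fill the integer interval $[d_a-d_b+1-m,\ m-1]$. This interval contains $x=x'+d_a-d_b$. So the proposition holds whenever (7) does.

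*Step 4: the cases.* If $d_a=d_b$, then $x=x'$, which forces $m\ge2$. If the common value is $2$, exchange $i$ and $j$, which replaces each normalised $d_c$ by $2-d_c$. If the common value is then $0$, increase $s$ by one. Now $d_a=d_b=1$, and (7) holds.

If $d_a<d_b$, then (7) holds unless $m=1$, $d_a=1$ and $d_b=2$. In that case $x\le0<x'=x+1$, so $\beta=\epsilon_{f_a}-\epsilon_{f_b}$. Take $c$ with $d_c=0$, and take $y=0$. The support (6) contains $f_a$ and $f_b$. ∎

## 3. Algebraic input

### 3.1. Quoted results

Let $L_1,\dots,L_n$ be the Jucys–Murphy elements. The *eigenvalue* of a node in row $a$ and column $b$ of component $k$ is $q^{b-a}Q_k$.

**(Q1)** [AK, DJM, LM]. The Specht modules $S^X$ are free over $A$. Over $\operatorname{Frac}A$ the algebra is split semisimple, and they are its simple modules. A symmetric polynomial in the $L_a$ acts on $S^X$ by evaluation at the eigenvalues of the nodes. Over a field in which $q\ne1$, two Specht modules lie in the same block exactly when their multisets of eigenvalues agree. These blocks are also the connected components of the relation "has a composition factor in common with".

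**(Q2)** [MM, CJ]. The algebra $\mathcal H_A(n)$ has a symmetrising form $\tau=\sum_X\chi_X/\mathsf s_X$, where $\chi_X$ is the character of $S^X$. Up to a unit and a power of $q-1$, the Schur element $\mathsf s_X$ is the product of $q^h-1$ over all hook lengths $h$ of all components of $X$, times factors $q^hQ_kQ_{k'}^{-1}-1$ with $k\ne k'$.

**(Q3)** (The centre conjecture, proved in the recent preprint of Hu, Mathas, Shi and Webster [HMSW].) Let $K$ be a field of characteristic zero, with $q$ a primitive $e$th root of unity and $Q_k=q^{r_k}$. The centre of $\mathcal H_K(n)$ consists of the symmetric polynomials in $L_1,\dots,L_n$. We use this only in Proposition 5.

**(Q4)** [CR, Lemma 4.8, Theorem 6.4, §7.2]; see also [W, Lemma 3.1]. Let $B\to C=s_iB$ be a Scopes move from rank $n$ to rank $n-k$. The divided power $E_i^{(k)}$ is a Morita equivalence. Its bimodule is the image of an idempotent endomorphism of $1_C\mathcal H_{\mathbb F}(n)1_B$. This endomorphism is induced by an element of the subalgebra generated by $L_{n-k+1},T_{n-k+1},\dots,T_{n-1}$.

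**(Q5)** Work over a field of characteristic zero in which $q$ has infinite order. Suppose that $Q_j=q^{r_j+se-r_i}Q_i$ and that no other two parameters lie in the same $q$-orbit. In an $(i,j,s)$-chain, distinct members $X^p,X^{p'}$ have Specht modules with a common composition factor exactly when $p,p'$ are consecutive in the support.

By [DM], statement (Q5) reduces to level two. There a chain is a block of weight one, and the statement is the bidiagonal decomposition matrix of [F, Theorem 4.12]; see also [LeM].

### 3.2. Lifting Scopes moves

**Lemma 4.** *If $B$ and $C$ are Scopes equivalent, then $B_R$ and $C_R$ are Morita equivalent.*

*Proof.* It suffices to treat one move. Over $R$, the subalgebra in (Q4) commutes with $\mathcal H_R(n-k)$. It is module-finite over the complete local ring $R$, so the idempotent in (Q4) lifts to an idempotent $\varepsilon$ in it.

Using the lifted block idempotents, put $M=\varepsilon1_C\mathcal H_R(n)1_B$. This is a projective right $B_R$-module. Its reduction is a generator, so $M$ is a generator. The map $C_R\to\operatorname{End}_{B_R}(M)$ is a map of finite free $R$-modules that reduces to an isomorphism. Hence it is an isomorphism. ∎

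### 3.3. Passage to characteristic zero

Let $\Phi_e$ be the cyclotomic polynomial. The elements $\Phi_e(q)$ and $Q_k-q^{r_k}$ form a regular sequence in $R$. The quotient by them is either the $e$th cyclotomic field or a completion of its ring of integers. So they generate a prime ideal whose residue field has characteristic zero.

Let $\mathcal O$ be the completed localisation of $R$ at this prime. It is flat over $R$ and over $A$. By Cohen's structure theorem,
$$\mathcal O=K[[t,z_1,\dots,z_\ell]],\qquad q=\zeta\exp(t),\qquad Q_k=q^{r_k}\exp(z_k),$$
where $K$ has characteristic zero and $\zeta\in K$ is a primitive $e$th root of unity. Let $\mathfrak m$ be its maximal ideal.

Put $B_{\mathcal O}=\mathcal O\otimes_RB_R$. Morita equivalences and isomorphisms of centres over $R$ extend to $\mathcal O$. A node of component $k$ now has eigenvalue
$$\zeta^{\operatorname{ct}(\square)}\exp\bigl(z_k+\operatorname{ct}(\square)\,t\bigr).\tag{8}$$

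## 4. What the centre determines

In this section $B$ is non-core of depth $m$, and we fix an $\mathcal O$-algebra isomorphism $Z(B_{\mathcal O})\cong Z(C_{\mathcal O})$. Over the fraction field it matches the primitive central idempotents $1_X$. This defines a bijection $\pi:B\to C$.

**Proposition 5.** *We have $\omega(\pi X)=\omega(X)$ for all $X\in B$, so $C$ also has depth $m$. There is a unique $g\in GL(V)$ such that, for all $X,Y\in B$,*
$$\mathbf v(\pi X)-\mathbf v(\pi Y)=g\bigl(\mathbf v(X)-\mathbf v(Y)\bigr),\qquad u(\pi X)-u(\pi Y)=g\bigl(u(X)-u(Y)\bigr).\tag{9}$$
*Here $g$ acts on $V^\ell$ componentwise.*

*Proof.* For $a\in\mathcal O$, the element $a1_X$ lies in $B_{\mathcal O}$ exactly when $\tau(a1_Xh)=a\chi_X(h)/\mathsf s_X$ lies in $\mathcal O$ for every $h\in B_{\mathcal O}$. Since $\chi_X(1)$ is a unit, this means $a\in\mathsf s_X\mathcal O$. So the centre determines the ideal $\mathsf s_X\mathcal O$. By (Q2), the $t$-adic valuation of $\mathsf s_X$ is the number of hook lengths divisible by $e$, which is $\omega(X)$. This proves the first assertion.

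A central element $f$ acts on $S^X$ by a scalar $f(X)\in\mathcal O$. Put
$$\phi(X)=\sum_kv(X_k)\otimes z_k+u(X)\otimes t.$$
We claim that, as $f$ varies, the linear terms of the functions $X\mapsto f(X)$ on $B$ are exactly the functions
$$X\longmapsto(\theta\otimes1)\phi(X)+\text{const},\qquad\theta\in\operatorname{Hom}_{\mathbb Q}(V,K),\tag{10}$$
where the constant is any linear form in $t,z_1,\dots,z_\ell$.

By (8), the power sum $\sum_aL_a^j$ has constant term independent of $X\in B$. Its linear term is $(\theta_j\otimes1)\phi(X)$, where $\theta_j(\alpha_i)=j\zeta^{ij}$. The maps $\theta_1,\dots,\theta_e$ form a basis of $\operatorname{Hom}_{\mathbb Q}(V,K)$. Power sums generate the symmetric polynomials over $\mathcal O$, so symmetric polynomials give exactly the functions (10).

Now let $f$ be any central element. By (Q3), after subtracting a symmetric polynomial we may assume that $f\in\mathfrak m\mathcal H_{\mathcal O}(n)$. The coefficients of its image in $(\mathfrak m/\mathfrak m^2)\otimes_K\mathcal H_K(n)$ are central. By (Q3) again, we may subtract another symmetric polynomial and assume that $f\in\mathfrak m^2\mathcal H_{\mathcal O}(n)$. Then every $f(X)$ lies in $\mathfrak m^2$. This proves the claim, and the same description holds for $C$.

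By (3) and (4), the differences $v(X_k)-v(Y_k)$ and $u(X)-u(Y)$ include $\delta$ and all $em(\epsilon_{f_a}-\epsilon_{f_b})$. They therefore span $V$, and so the function (10) determines $\theta$.

Pullback along $\pi$ thus induces an invertible $K$-linear map on the $\theta$'s. Its transpose $g$ satisfies (9). By the spanning property, $g$ is unique and is defined over $\mathbb Q$. ∎

By uniqueness, composing isomorphisms of centres composes the maps $g$. By (9), $\pi$ carries fibres of $\mathbf v$ to fibres of $\mathbf v$. It induces an affine bijection $D_B\to D_C$ with linear part $g$. In particular, $|B^0|=|C^0|$.

**Proposition 6.** *Either $g\delta\in\mathbb Q\delta$, or $B$ and $C$ are both exceptional and $g^{-1}\delta=\pm\gamma$ for a vector $\gamma$ that, up to sign, depends only on $B$.*

*Proof.* Suppose first that $m\ge2$. Then $D_B$ contains a three-term arithmetic progression with step $(\delta,-\delta,0,\dots,0)$. So $D_C$ contains one with step $(g\delta,-g\delta,0,\dots,0)$. By (2), the second difference of $\omega$ along the latter is $-2(g\delta,g\delta)$. Since $\omega$ is constant on $D_C$, we get $g\delta\in\mathbb Q\delta$.

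Now let $m=1$. If $|B^0|=1$, then all differences in $D_C$ lie in $\delta\otimes\mathbb Q^\ell$, and again $g\delta\in\mathbb Q\delta$. So assume $|B^0|>1$. Then the set
$$\mathcal S_B=\{h_{\kappa_k}:\kappa\in B^0,\ 1\le k\le\ell\}$$
has at least two elements. Its elements have distinct kernels, because each takes the value $1$ on $\delta$.

Each fibre $F(\kappa,k)$ maps onto some $F(\kappa',k')$. By (4), its $u$-values are the $e$ points $\text{const}+e\epsilon_{f_a}$. Hence $g$ maps $\ker h_{\kappa_k}$ onto $\ker h_{\kappa'_{k'}}$, preserving the form there. It follows that $|\mathcal S_B|=|\mathcal S_C|$.

If $|\mathcal S_B|\ge3$, the quadratic form $(gx,gx)-(x,x)$ vanishes on three distinct hyperplanes, so it is zero. Then $g$ preserves the radical $\mathbb Q\delta$.

It remains to treat $|\mathcal S_B|=2$. Some component takes two different values $Y,Y'$ on $B^0$. Let $r$ be its charge. Then $\mathcal S_B=\{h_Y,h_{Y'}\}$, and every component of every member of $B^0$ is a translate of $Y$ or $Y'$ by a multiple of $e$. In particular all $r_k\equiv r\pmod e$.

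The number $N$ of translates of $Y'$ is fixed by $H_B=(\ell-N)h_Y+Nh_{Y'}$, and $0<N<\ell$. Permuting the component partitions preserves $B^0$. Put $\gamma=v(Y')-v(Y)\notin\mathbb Q\delta$. Writing $\mathbf 1_S$ for the indicator vector of $S\subseteq\{1,\dots,\ell\}$, we obtain
$$D_B=\text{const}+\{\gamma\otimes\mathbf 1_S+\delta\otimes\mathbf e_k:\ |S|=N,\ 1\le k\le\ell\}.$$
The set $D_C$ has the same description with some $\gamma'$ and $N'$.

The vectors $x$ for which $(x,-x,0,\dots,0)$ is a difference in $D_B$ form the grid $\{a\gamma+b\delta:a,b\in\{0,\pm1\}\}$. The map $g$ carries this grid onto the corresponding grid for $C$. Comparing midpoints of sides gives $g\{\pm\gamma,\pm\delta\}=\{\pm\gamma',\pm\delta\}$.

Suppose that $g\delta\ne\pm\delta$, so that $g\gamma=\pm\delta$. If $2\le N\le\ell-2$, then $(\gamma,\gamma,-\gamma,-\gamma,0,\dots,0)$ is a difference in $D_B$, but its image is not a difference in $D_C$. So, after exchanging $Y$ and $Y'$ if necessary, $N=1$.

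Choose a runner $a$ on which $Y'$ has more beads than $Y$, and a runner $b$ on which it has fewer. Put $f_c=f_c(Y)$ and $\beta=\epsilon_{f_a}-\epsilon_{f_b-e}$. Then $h_Y(\beta)=1$ and $h_{Y'}(\beta)=1-(\gamma,\beta)\le-1$. A $\beta$-move in a copy of $Y$, together with a $(-\beta)$-move in the copy of $Y'$, gives a member of $B^0$. So the bead move $f_b-e\to f_a$ turns $Y$ into $Y'$.

Choose $w\in W$ sending $f_a$ to $r$, sending $f_b$ to $r+e-1$, and sending the other $f_c$ to $r+1,\dots,r+e-2$. Then $wY$ and $wY'$ encode $\varnothing$ and $(1)$. Thus $v(wB)=\delta+\alpha_r$, and $B$ is exceptional. By symmetry, so is $C$. ∎

**Proposition 7.** *Suppose $g\delta\in\mathbb Q\delta$. Then either $g\delta=\delta$, or $\ell=2$ and $g\delta=-\delta$. If $g\delta=\delta$, then $g$ is the action of some $w\in W$, and $C=wB$.*

*Proof.* Write $g\delta=c\delta$. The affine bijection $D_B\to D_C$ preserves congruence modulo $\delta\otimes\mathbb Q^\ell$. By (3), $c\Sigma$ is a translate of $\Sigma$, so $c=\pm1$. A simplex of dimension at least two is not centrally symmetric, so $c=-1$ forces $\ell=2$.

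Let $c=1$, and fix $\kappa\in B^0$. There is $\kappa'\in C^0$ such that $\mathbf v(\kappa)+\delta\otimes\mathbf n$ maps to $\mathbf v(\kappa')+\delta\otimes\mathbf n$ for all $\mathbf n\in\Sigma$. Hence $\pi F(\kappa,k)=F(\kappa',k)$ for every $k$.

Fix $k$, and put $f_a=f_a(\kappa_k)$ and $f'_a=f_a(\kappa'_k)$. By (4), the convex hull of $u(F(\kappa,k))$ modulo $\delta$ is a simplex. The preimage of its $a$th vertex is the set $F_a$ on which $|\nu_a|=m$. So $\pi F_a=F'_{\sigma a}$ for some permutation $\sigma$ of the runners, where $F'_a\subseteq F(\kappa',k)$ is defined in the same way.

Transposing a partition negates $\operatorname{cs}$, so the mean of $u$ on $F_a$ is $\text{const}+em\epsilon_{f_a}$. Averaging (9) gives
$$g(\epsilon_{f_a}-\epsilon_{f_b})=\epsilon_{f'_{\sigma a}}-\epsilon_{f'_{\sigma b}}.$$

Define $w_k(f_a+je)=f'_{\sigma a}+je$ for $j\in\mathbb Z$. The cores $\kappa_k$ and $\kappa'_k$ have equal charge, so $w_k\in W$. We have $w_k\kappa_k=\kappa'_k$, and $w_k$ acts on $V$ as $g$. The action on $V$ is faithful, so $w=w_k$ does not depend on $k$. Therefore $wF(\kappa,k)=F(\kappa',k)$, and $wB=C$. ∎

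## 5. Proofs of the theorems

**Proposition 8.** *Suppose that the isomorphism of centres comes from a Morita equivalence between $B_{\mathcal O}$ and $C_{\mathcal O}$, and that $g\delta=\delta$. Then $B$ and $C$ are Scopes equivalent.*

*Proof.* By Proposition 7, $g=w\in W$ and $C=wB$. Consider an anchored $(i,j,s)$-chain in $B$, with support $\Delta$. Let
$$\mathfrak p=(z_j-z_i-set)\subset\mathcal O.$$
Then $\mathcal O_{\mathfrak p}$ is a discrete valuation ring whose residue field satisfies the hypotheses of (Q5). By (8) and (Q1), the blocks over this residue field are exactly the $(i,j,s)$-classes.

Over $\mathcal O_{\mathfrak p}$, the Morita equivalence takes $S^X$ to a lattice in the generic simple module labelled $\pi X$. The composition factors of the reduction of a lattice do not depend on the choice of lattice. So $\pi$ preserves the relation of having a common composition factor modulo $\mathfrak p$. In particular, it maps $(i,j,s)$-classes onto $(i,j,s)$-classes.

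Here $\rho\ge0$ is fixed, and the class size $\binom{2\mu+\rho}{\mu}$ is strictly increasing in $\mu$. So the image of our chain is again a chain, with support $\Delta'$, say. By (Q5), the induced bijection $\psi:\Delta\to\Delta'$ is either increasing or decreasing. By (5) and (9),
$$w(\epsilon_{p'}-\epsilon_p)=\epsilon_{\psi p'}-\epsilon_{\psi p}\qquad(p,p'\in\Delta).$$

Apply this to two positions on the same runner. Since $w\delta=\delta$, the map $\psi$ must be increasing. Hence $w$ preserves the sign of every real root $\epsilon_{p'}-\epsilon_p$ with $p,p'\in\Delta$.

By Proposition 3, $w$ preserves the sign of every wall of $B$. Lemma 2 completes the proof. ∎

**The automorphism $\dagger$.** Let $\ell=2$. The automorphism $\dagger$ sends $L_a$ to $Q_1Q_2L_a^{-1}$. It restricts to an isomorphism $C_R\cong(C^\dagger)_R$ whose bijection on generic simple modules is $X\mapsto X^\dagger$. It exchanges the two components, so for non-core $C$ its linear map sends $\delta$ to $-\delta$, by (3).

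Also $C^\dagger\in WC$. Since $\dagger$ normalises the action of $W$, it suffices to check this when $C$ has least rank in its orbit. Then $H_C(\alpha_i)\ge0$ for all $i$, and $H_C(\delta)=2$, so $H_C=\Lambda_a+\Lambda_b$ for some $a,b$. By (2),
$$a+b\equiv\sum_i i\,H_C(\alpha_i)\equiv r_1+r_2\pmod e.$$
Thus $H_{C^\dagger}=H_C$, so $v(C^\dagger)\equiv v(C)$ modulo $\delta$. The two blocks have equal rank, and hence are equal.

**Proof of Theorem B.** If $g\delta\notin\mathbb Q\delta$, Proposition 6 places $B$ and $C$ in the exceptional orbit. If $g\delta=\delta$, apply Proposition 7. The only other possibility is $\ell=2$ and $g\delta=-\delta$. Composing with $\dagger$ and applying Proposition 7 then gives $C^\dagger\in WB$, so $C\in WB$.

An $R$-linear derived equivalence induces an $R$-algebra isomorphism of centres, which gives the last assertion. ∎

**Proof of Theorem A.** Sufficiency follows from Lemma 4 and the automorphism $\dagger$.

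Conversely, suppose that $B_R$ and $C_R$ are Morita equivalent, and let $g$ be the associated linear map. If $B$ is not exceptional, then $g$ preserves $\mathbb Q\delta$ by Proposition 6. By Proposition 7, either $g\delta=\delta$, or $\ell=2$ and we can arrange $g\delta=\delta$ by replacing $C$ with $C^\dagger$. Proposition 8 now proves (1) and (2).

Finally let $B$ be exceptional. For each $C$ in its Morita class, fix an equivalence with linear map $g_C$. By Proposition 6, the subspace $g_C^{-1}(\mathbb Q\delta)$ takes at most two values. If $C$ and $C'$ give the same value, then $g_{C'}g_C^{-1}$ preserves $\mathbb Q\delta$. By Propositions 7 and 8, $C$ is then Scopes equivalent to $C'$ or, when $\ell=2$, to $C'^\dagger$. ∎

Corollary C follows at once from Theorem A(1).
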